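# First-order antiferromagnetic transition in the Mott regime of the SU(4)-symmetric Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the half-filled four-component Hubbard model analytically within dynamical mean-field theory (DMFT). Numerical work has found a first-order antiferromagnetic transition on the metallic side of the SU(4) phase diagram and has classified the transition at strong coupling as second order. We prove that the DMFT transition is of first order for every sufficiently large interaction strength $U$. On the simple cubic lattice, to leading order in $t/U$, the staggered magnetization jumps by $\sqrt{85/6}\,t/U$ and the entropy per particle by $85t^2/8U^2$. The reason is that the SU(4) model is exactly tricritical at $U=\infty$, so that virtual charge fluctuations decide the order of the transition. We also determine the width of the coexistence region and the interaction anisotropy that makes the transition continuous.

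## I. Introduction

Alkaline-earth-like atoms in optical lattices realize Hubbard models with SU($N$) symmetry, and their Mott insulators have been observed [1–3]. The large entropy of these insulators makes them attractive for approaching magnetic order. Since experiments control entropy rather than temperature, the order of the magnetic transition matters: a first-order transition occupies a whole interval of entropies.

For four flavors at half filling, present knowledge of this transition comes from numerical DMFT. Golubeva *et al.* [4] found a first-order transition between a paramagnetic (PM) Fermi liquid and an antiferromagnetic (AFM) insulator on the simple cubic lattice. They also observed that the flavors order in two pairs, and that lowering the symmetry raises the Néel temperature. On the Bethe lattice, Yanatori and Koga [5] found a first-order transition in a finite window of intermediate couplings and a second-order transition at strong coupling.

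Related problems have been studied by quantum Monte Carlo methods in two dimensions [6,7], by DMFT at quarter filling [8], and by the renormalization group for SU($N$)-invariant Landau–Ginzburg theories [9]. Rigorous results include Néel order in the SU(2) Hubbard model at strong coupling [10] and the existence of DMFT solutions with an approximate impurity solver [11]. To our knowledge, a first-order transition has not been derived for the SU(4) Hubbard model at any coupling.

Below we establish such a transition for the full DMFT equations on an unbounded interval $U>U_0$ and obtain its discontinuities in closed form. This extends the first-order behavior of Ref. [4] to the Mott insulator and corrects the strong-coupling classification of Ref. [5].

## II. Model and method

We consider the half-filled Hamiltonian

$$
\mathcal H=-t\sum_{\langle ij\rangle}\sum_{\alpha=1}^4(c^\dagger_{i\alpha}c_{j\alpha}+\mathrm{H.c.})+\sum_j\sum_{\alpha<\alpha'}U_{\alpha\alpha'}(n_{j\alpha}-\tfrac12)(n_{j\alpha'}-\tfrac12). \tag{1}
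$$

In the SU(4)-symmetric case $U_{\alpha\alpha'}=U$. The local term is then $Uq^2/2$ up to a constant, where $q=\sum_\alpha n_\alpha-2$.

As in Refs. [4,5], we allow two sublattices $\gamma=A,B$ and flavor-diagonal Green's functions. We assume no relation between different flavors or sublattices. An impurity with hybridization function $\Delta$ has Green's function $G[\Delta]$ and partition function $Z[\Delta]$, the latter divided by that of the free bath. For each flavor and Matsubara frequency, the DMFT equations read [12]

$$
G_\gamma=G[\Delta_\gamma]=\frac1{\zeta_\gamma-\Delta_\gamma},\qquad 
G_{A,B}=\zeta_{B,A}\int\frac{\rho(\xi)\,d\xi}{\zeta_A\zeta_B-\xi^2}. \tag{2}
$$

Here $\rho$ is the density of states, with moments $M_k$, and $\zeta_\gamma=i\omega+\mu-\Sigma_\gamma$. By a solution we always mean a causal one, for which $\Delta$ has a positive spectral function of total weight $M_2$ and consequently $\mathrm{Im}\,\Sigma\le0$ for $\omega>0$.

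The equilibrium solution has the lowest free energy per site,

$$
\Omega=-\frac T2\ln (Z_AZ_B)-\frac12\mathrm{Tr}\int d\xi\,\rho(\xi)\ln[y(\zeta_A\zeta_B-\xi^2)], \tag{3}
$$

where $y=G_AG_B$ and $\mathrm{Tr}=T\sum_{\alpha,\omega}$.

It is convenient to eliminate $\zeta_\gamma$. Put $\zeta^2=\zeta_A\zeta_B$ and $R(\zeta)=\int d\xi\,\rho/(\zeta-\xi)$. Then $y=R^2$ and

$$
\Delta_{A,B}=G_{B,A}K(y),\qquad K=\frac{\zeta R-1}{R^2}=M_2+(M_4-2M_2^2)\,y+\dots \tag{4}
$$

The series converges for large $|\zeta|$. Let $\mathcal K(y)=\int_0^yK$. The $\xi$ integral in Eq. (3) equals $2yK-\mathcal K$, since both vanish at $y=0$ and have the differential $2R\,d\zeta+2\,dR/R$. Therefore

$$
2\Omega=-\sum_\gamma\left(T\ln Z[\Delta_\gamma]+\mathrm{Tr}\,\Delta_\gamma G_\gamma\right)+\mathrm{Tr}\,\mathcal K(G_AG_B). \tag{5}
$$

This expression is stationary in both $\Delta$ and $G$ at a solution. Functionals of this kind were used by Kotliar for the Mott transition [13].

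We define

$$
\epsilon=\frac{M_2}{U^2},\qquad \kappa=\frac{M_4}{M_2^2}-2,\qquad T_0=\frac{2M_2}{3U},\qquad \theta=\frac T{T_0}. \tag{6}
$$

The simple cubic lattice has $M_2=6t^2$ and $M_4=90t^4$, so $\kappa=1/2$. The Bethe lattice with semicircular $\rho$ has $\kappa=0$. Our results hold for both. In derivations we set $U=1$, so that $\beta\epsilon=3/(2\theta)$.

The six atomic ground states are labeled by $\boldsymbol\sigma\in\{\pm\mathbf e_1,\pm\mathbf e_2,\pm\mathbf e_3\}$ through $2n_\alpha-1=\boldsymbol\sigma\cdot\boldsymbol\Lambda_\alpha$, where

$$
\boldsymbol\Lambda_{1},\dots,\boldsymbol\Lambda_4=(1,1,1),\ (1,-1,-1),\ (-1,1,-1),\ (-1,-1,1).
$$

Up to terms exponentially small in $\beta$, a mixture of these states with $\langle\boldsymbol\sigma\rangle=\mathbf a$ has the Green's function

$$
g^{\mathbf a}_\alpha(i\omega)=\frac{(1-\mathbf a\cdot\boldsymbol\Lambda_\alpha)/2}{i\omega-1/2}+\frac{(1+\mathbf a\cdot\boldsymbol\Lambda_\alpha)/2}{i\omega+1/2}. \tag{7}
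$$

We absorb exponentially small terms into the remainders throughout. A staggered $\mathbf a$ along a coordinate axis describes the AFM state with two flavors on each sublattice. Other directions describe other flavor-density waves.

Appendices A and B prove the following reduction. For small $\epsilon$ and $|\theta-1|$, the DMFT solutions correspond one to one to the stationary points, in a small ball $|\mathbf a|<r$, of a function

$$
\Phi(\mathbf a)=1+|\mathbf a|^2-\frac{2\theta}3\ln Z[\epsilon g^{-\mathbf a}]+\frac{\epsilon\kappa}4\mathrm{Tr}\,(g^{\mathbf a}g^{-\mathbf a})^2+O(\epsilon^2). \tag{8}
$$

Their free energies are $\Omega=\epsilon\Phi$, and $\Phi$ is even in each $a_i$. The remainder is analytic and uniformly bounded in a fixed complex neighborhood of $(\mathbf a,\theta)=(0,1)$, so it may be differentiated. For $\mathbf a=a\mathbf e_i$, all four staggered magnetizations $|n^A_\alpha-n^B_\alpha|$ equal $m=|a|[1+O(\epsilon)]$.

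## III. Results

### A. SU(4)-symmetric system

Our main result is the following. *There are $U_0$ and $\eta>0$ such that, for every $U>U_0$, the window $|T/T_0-1|<\eta$ contains exactly one transition between the PM and an ordered equilibrium solution. The ordered solution is the AFM state with two flavors per sublattice, and the transition is of first order.*

With $\lambda=4/3-5\kappa/4$, the transition temperature and the jumps of the magnetization and of the entropy per particle are

$$
\frac{T_{\rm N}}{T_0}=1+\Big(\frac19-\frac\kappa2\Big)\epsilon+O(\epsilon^2),\qquad
m_c^2=\frac{10}3\lambda\epsilon+O(\epsilon^2),\qquad
\Delta s=\frac52\lambda\epsilon+O(\epsilon^2). \tag{9}
$$

The two solutions coexist as local minima for $T_-<T<T_+$, where

$$
\frac{T_{\rm N}-T_-}{T_0}=\frac53\lambda^2\epsilon^2+O(\epsilon^3),\qquad
\frac{T_+-T_-}{T_0}=\frac{20}9\lambda^2\epsilon^2+O(\epsilon^3). \tag{10}
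$$

For the simple cubic lattice $\lambda=17/24$, which gives

$$
T_{\rm N}\simeq\frac{4t^2}U\Big(1-\frac{5t^2}{6U^2}\Big),\quad
m_c^2\simeq\frac{85t^2}{6U^2},\quad
\Delta s\simeq\frac{85t^2}{8U^2},\quad
T_+-T_-\simeq\frac{1445\,t^6}{9U^5}. \tag{11}
$$

To derive these statements, we first evaluate $Z[\epsilon g^{-\mathbf a}]$. By Eq. (7), this is a finite Anderson model with one filled bath level at $-1/2$ and one empty level at $+1/2$ per flavor. Its six unperturbed ground states have different conserved flavor numbers and lie below a gap $1/2$. Nondegenerate perturbation theory therefore converges, also for complex $\mathbf a$, and $Z=\sum_{\boldsymbol\sigma}e^{-\beta E_{\boldsymbol\sigma}}$ up to exponentially small terms.

In the state $\boldsymbol\sigma$, each flavor has one allowed hop: outward if it is occupied and inward otherwise. This hop costs energy 1 and has squared amplitude

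$$
p_\alpha=\tfrac\epsilon2\,[1+(\boldsymbol\sigma\cdot\boldsymbol\Lambda_\alpha)(\mathbf a\cdot\boldsymbol\Lambda_\alpha)].
$$

The sums of $p_\alpha$ over occupied and over empty flavors both equal $P=\epsilon(1+\mathbf a\cdot\boldsymbol\sigma)$. The second-order energy is thus $-2P$.

At fourth order, the normalization term contributes $(2P)^2$. The states reached by two hops contribute as follows, where a factor 4 accounts for the two orders in which different flavors can hop.

| Two hops | Energy | Contribution |
|---|---|---|
| Different flavors, opposite directions | 1 | $-4P^2$ in total |
| Different flavors, same direction ($q=\pm2$) | 3 | $-\frac43p_\alpha p_{\alpha'}$ per pair |
| Same flavor, filled bath level emptied into the empty one | 1 | $-p_\alpha(\epsilon-p_\alpha)$ per flavor |

The first row cancels the normalization term. Now take $\mathbf a=a\mathbf e_1$ and write $\sigma=\boldsymbol\sigma\cdot\mathbf e_1$. The second row gives $-\frac23\epsilon^2(1\pm a)^2$ for $\sigma=\pm1$ and $-\frac23\epsilon^2(1-a^2)$ for $\sigma=0$. The third row gives $-\epsilon^2(1-a^2)$ in all cases. Hence

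$$
E_\sigma=-2\epsilon(1+a\sigma)-\frac{\epsilon^2}3\left[5(1-a^2)+4a\sigma+4a^2\sigma^2\right]+O(\epsilon^3). \tag{12}
$$

The remaining term of Eq. (8) is elementary:

$$
\mathrm{Tr}\,(g^{\mathbf a}g^{-\mathbf a})^2=4\int\frac{d\omega}{2\pi}\frac{(\omega^2+a^2/4)^2}{(\omega^2+1/4)^4}=1+2a^2+5a^4.
$$

With $h=3a/\theta$, we obtain on the axis

$$
\begin{aligned}
\Phi={}&a^2-1-\frac{2\theta}3\ln(4+2\cosh h)\\
&+\epsilon\left[\frac\kappa4(1+2a^2+5a^4)-\frac53(1-a^2)-\frac43\,\frac{a\sinh h+a^2\cosh h}{2+\cosh h}\right]+O(\epsilon^2).
\end{aligned}\tag{13}
$$

We now use the expansions

$$
\ln(4+2\cosh h)=\ln6+\frac{h^2}6-\frac{h^6}{3240}+O(h^8),
$$

$$
\frac{\sinh h}{2+\cosh h}=\frac h3+O(h^5),\qquad \frac{\cosh h}{2+\cosh h}=\frac13+\frac{h^2}9+O(h^4).
$$

They give $\Phi=\Phi(0)+c_2a^2+c_4a^4+c_6a^6+\dots$, with

$$
\begin{aligned}
c_2&=1-\frac1\theta+\epsilon\Big(\frac{11}9-\frac4{3\theta}+\frac\kappa2\Big)+O(\epsilon^2),\\
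c_4&=\epsilon\Big(\frac{5\kappa}4-\frac4{3\theta^2}\Big)+O(\epsilon^2),\\
c_6&=\frac3{20\,\theta^5}+O(\epsilon).
\end{aligned}\tag{14}
$$

The quartic coefficient vanishes at $\epsilon=0$. Indeed, $\sigma$ takes the values $1,0,-1$ with multiplicities $1,4,1$, which are the weights at the mean-field tricritical point of the Blume–Capel model [14]. At finite $U$ the sign of $c_4$ results from a competition. Ring exchange contributes $5\kappa/4$, and the virtual states with $q=\pm2$ contribute $-4/3$. The latter prevail on both lattices.

Next, we exclude the other flavor-density waves. For general $\mathbf a$, the second-order energy gives

$$
\Phi=|\mathbf a|^2-1-\frac{2\theta}3\psi\Big(\frac{3\mathbf a}\theta\Big)+O(\epsilon),\qquad \psi(\mathbf h)=\ln\sum_{i=1}^3 2\cosh h_i. \tag{15}
$$

Being even in each $a_i$, $\Phi$ is analytic in $x_i=a_i^2$. The quartic part of $\psi$ is $-\frac1{36}\sum_{i<j}h_i^2h_j^2$. The part of $\Phi$ quadratic in the $x_i$ is therefore

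$$
\frac3{4\theta^3}\Big[\Big(\sum_ix_i\Big)^2-\sum_ix_i^2\Big],
$$

up to coefficients of order $\epsilon$. For small $r$ and $\epsilon$, $\Phi$ is thus strictly concave on each triangle $x_i\ge0$, $\sum_ix_i=x\le r^2$. Its minimum on the triangle lies at a vertex, that is, on a coordinate axis.

It remains to minimize along an axis. Write $\Phi-\Phi(0)=xf(x,\theta)$, where $f=c_2+c_4x+c_6x^2+\dots$. We choose first $r$, then $\eta$, and then $\epsilon$ small. By Eq. (14), on $0\le x\le r^2$ we have

$$
\partial_\theta f>0,\qquad \partial_x^2f>0,\qquad \partial_xf|_{x=0}<0,\qquad f|_{x=r^2}>0.
$$

The last inequality places the minimum of $\Phi$ inside the ball, so this minimum is a DMFT solution. The function $f$ has a unique minimum at

$$
x_*=-\frac{c_4}{2c_6}+O(\epsilon^2)>0,\qquad f(x_*)=c_2-\frac{c_4^2}{4c_6}+O(\epsilon^3). \tag{16}
$$

This minimal value increases strictly with $\theta$ and changes sign once in the window. Above its zero the equilibrium solution is $\mathbf a=0$. Below its zero the equilibrium solution is ordered, and $a^2\to x_*>0$ as the transition is approached. This proves that the transition is of first order.

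The temperatures $T_-$, $T_{\rm N}$, and $T_+$ correspond to $c_2=0$, $c_4^2/4c_6$, and $c_4^2/3c_6$, up to $O(\epsilon^3)$. The entropy per particle is $s=-\frac34\partial_\theta\Phi$, so its jump is $\frac34x_*[1+O(\epsilon)]$. Equations (9) and (10) follow. On the PM side, Eq. (13) gives the critical entropy $s_c=\frac12\ln6+O(\epsilon^2)\approx0.896$, close to the numerical estimate $0.86$ of Ref. [4].

The two-flavor model provides a check. There the second row of the table is absent, and the same steps give the fourth-order energy

$$
\epsilon^2\left[-\tfrac12(1-a^2)+\tfrac\kappa8(1+2a^2+5a^4)\right].
$$

This is the mean-field value of Takahashi's fourth-order spin Hamiltonian [15] at large coordination number. For $a=\kappa=0$ it reproduces the known term $-M_2^2/2U^3$ in the energy of the Mott insulator [16].

The tricritical limit is particular to four flavors. For even $N$, let $X=\sum_\alpha\pm(2n_\alpha-1)$, with $N/2$ signs of each kind. In the uniform mixture of half-filled states, products of two and of four distinct factors $2n_\alpha-1$ have the averages $-1/(N-1)$ and $3/[(N-1)(N-3)]$. Consequently,

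$$
\frac{\langle X^4\rangle}{\langle X^2\rangle^2}-3=-\frac{2(N-4)}{N(N-3)}. \tag{17}
$$

At $U=\infty$, the quartic coefficient along the AFM direction has the opposite sign to Eq. (17). It is positive for $N=2$ and for all even $N\ge6$.

Finally, we compare with Ref. [5], where $T_{\rm N}\approx0.034$ was found at $U=5$ in units of the half-bandwidth. For these parameters $\epsilon=0.01$, and the leading terms above give $T_{\rm N}\approx0.0334$ and $m_c\approx0.21$. They also give a coexistence region of relative width only $4\times10^{-4}$, which a temperature scan can easily miss. A more accessible signature follows from Eq. (14): for $\epsilon^2\ll1-T/T_{\rm N}\ll1$,

$$
m\simeq\left[\tfrac{20}9\,(1-T/T_{\rm N})\right]^{1/4}. \tag{18}
$$

The exponent $1/4$ replaces the usual mean-field value $1/2$.

### B. Four-component mixtures with lower symmetries

We now allow unequal density-density interactions,

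$$
U_{12}=U_{34}=U+\delta_1,\quad U_{13}=U_{24}=U+\delta_2,\quad U_{14}=U_{23}=U+\delta_3.
$$

Here $\min_i\delta_i=0$, and $\delta=\sum_i\delta_i$ is small compared with $T_0$. In the two-orbital notation of Ref. [4], with $V_{dir}\le U_{12}$ and an Ising-type exchange $V_{ex}\ge0$, one has $\delta=U_{12}-V_{dir}+2V_{ex}$.

The states $\pm\mathbf e_i$ acquire the relative energies $\delta_i$. The reduction of Appendix B still applies, and Eq. (15) holds up to a constant with

$$
\psi(\mathbf h)=\ln\sum_i2e^{-\delta_i/T}\cosh h_i.
$$

Its $O(\epsilon)$ remainder is analytic in $\delta_i/T_0$. It therefore differs from the symmetric one by $O(\epsilon\delta/T_0)$.

The concavity argument again restricts the minimum to the axes. The difference $\Phi(a\mathbf e_i)-\Phi(a\mathbf e_j)$ vanishes for $a=0$ and for $\delta_i=\delta_j$. By Eq. (15), it equals $a^2(\delta_i-\delta_j)/T_0$ times a factor close to 1. An axis with $\delta_i=0$ is thus selected.

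Along this axis, $\sigma\ne0$ has probability $p=1/\sum_je^{-\delta_j/T}$ in zero field. The second and fourth cumulants of $\sigma$ are $p$ and $p(1-3p)$. At $\epsilon=0$ this gives $c_2=1-3p/\theta$ and $c_4=9p(3p-1)/4\theta^3$. Adding the terms from Eq. (14), we find at the transition

$$
\frac{T_{\rm N}}{T_0}\simeq1+\Big(\frac19-\frac\kappa2\Big)\epsilon+\frac\delta{3T_0},\qquad c_4\simeq-\lambda\epsilon+\frac\delta{4T_0}, \tag{19}
$$

with errors $O[(\epsilon+\delta/T_0)^2]$.

Since $f$ remains convex in $x$ and increasing in $\theta$, the sign of $c_4$ at $c_2=0$ decides the order. The transition is of first order for $\delta<\delta_c$ and continuous for $\delta>\delta_c$, where

$$
\delta_c=4\lambda\epsilon T_0\,[1+O(\epsilon)]. \tag{20}
$$

On the simple cubic lattice, $\delta_c\simeq68\,t^4/U^3$.

Equation (19) also shows that $T_{\rm N}$ grows by $\delta/3$. The anisotropy therefore acts on the scale $t^2/U$ rather than $U$. At strong coupling, this accounts for the rapid enlargement of the AFM phase near the symmetric point observed in Ref. [4].

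### C. Leading correction beyond DMFT

Since $c_4$ is small, nonlocal fluctuations could change its sign. We examine this in the Heisenberg limit to first order in the inverse coordination number $1/z$. Unlike the preceding results, this is a formal expansion without a bound on the remainder.

The bond Hamiltonian is $J\sum_{\nu=1}^{15}L_i^\nu L_j^\nu$, where $J=2t^2/U$ and the $L^\nu$ generate the vector representation of SO(6) (see, e.g., Ref. [17]). In the expansion at fixed $m$ [18], the $1/z$ correction is the second-order term on a single bond,

$$
\Omega_{1/z}=-\frac{zJ^2}{4T}\,Y,\qquad Y=\sum_{\nu\nu'}\int_0^1du\,C_A^{\nu\nu'}(u)\,C_B^{\nu\nu'}(u).
$$

Here $C_{A,B}(u)$ are connected single-site correlators at imaginary time $u\beta$ in the fields $\pm hT$, and $m=\sinh h/(2+\cosh h)$.

Let $p_0=1/(4+2\cosh h)$. The longitudinal generator has the correlator $dm/dh$. The six generators acting among the $\sigma=0$ states have the correlator $2p_0$. The other eight form ladder operators, with correlator $p_0(1+e^h)e^{-hu}$ or its image under $u\to1-u$. Thus

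$$
Y=\Big(\frac{dm}{dh}\Big)^2+p_0^2\Big[24+16(1+\cosh h)\frac{\sinh h}h\Big]=\frac53-\frac{4h^2}{27}+\frac{8h^4}{405}+O(h^6). \tag{21}
$$

With $h=3m+O(m^5)$ and $T_0=zJ/3$, the quartic coefficient in units of $M_2/U=zJ/2$ changes by $-12/(5z)$. The leading nonlocal correction therefore also favors a first-order transition. It gives $m_c^2\simeq8/z$ at $U=\infty$, so $z=6$ lies outside its quantitative range.

## IV. Conclusions and Outlook

We proved that the half-filled SU(4) Hubbard model has a first-order AFM transition at all sufficiently large $U$, within the two-sublattice, flavor-diagonal DMFT used in Refs. [4,5]. The discontinuities follow power laws in $t/U$ and vanish only at the tricritical point $U=\infty$. The same analysis establishes the splitting of the flavors into two pairs and locates the tricritical anisotropy.

We have not computed $U_0$. It therefore remains open whether this first-order line joins the one found numerically at intermediate coupling. Weak coupling and the spin-flip term are not covered. For the three-dimensional model beyond DMFT, Sec. III C provides evidence but no proof, and a quantum Monte Carlo test would be valuable.

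## Appendix A: Hybridization expansion at temperatures of order $t^2/U$

Let $d(\tau)$ be the distance of $\tau$ from the nearest multiple of $\beta$. For functions continuous on $[0,\beta]$ and extended antiperiodically, define

$$
\|f\|=\sum_\alpha\Big[\sup_\tau|f_\alpha(\tau)|+\int_0^\beta e^{d(\tau)/4}|f_\alpha(\tau)|\,d\tau\Big].
$$

Products in frequency are convolutions in time. Hence both $\|ff'\|$ and $|\mathrm{Tr}\,ff'|$ are at most $\|f\|\|f'\|$. Remainders of functions refer to this norm, and constants $C$ do not depend on $\epsilon$.

Let $\Delta=\epsilon D$, with $D$ complex and $\|D\|$ bounded. We show that $Z$ and $ZG$ are analytic in $D$ and satisfy

$$
Z=\sum_{\boldsymbol\sigma}z_{\boldsymbol\sigma}+O(\epsilon),\qquad ZG=\sum_{\boldsymbol\sigma}z_{\boldsymbol\sigma}g^{\boldsymbol\sigma}+O(\epsilon),\qquad z_{\boldsymbol\sigma}=e^{-\beta\epsilon\,\mathrm{Tr}\,Dg^{\boldsymbol\sigma}}. \tag{A1}
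$$

The starting point is the hybridization expansion [19],

$$
Z=\sum_k\frac{(-1)^k}{k!}\sum_{\{\alpha_j\}}\int\prod_{j=1}^k d\tau_j\,d\tau_j'\,\Delta_{\alpha_j}(\tau_j-\tau_j')\ \mathrm{tr}\Big[e^{-\beta q^2/2}\,\mathcal T\prod_jc^\dagger_{\alpha_j}(\tau_j)c_{\alpha_j}(\tau_j')\Big].
$$

Each of the 16 initial Fock states contributes $0$ or $\pm\exp(-\frac12\int q^2d\tau)$ to the trace. The operators cut the time circle into arcs on which $q$ is alternately even and odd. The odd arcs define a pairing of the $2k$ operators. Since $q^2\ge1$ on these arcs, each pair carries a factor at most $w(\tau)=e^{-d(\tau)/3}$, where $\tau$ is its time difference.

We take absolute values and sum over all pairings. Pairs and hybridization lines then form closed loops, whose sum exponentiates. For $G$, the two external operators add one open chain. With $v(\tau)=\sum_\alpha(|\Delta_\alpha(\tau)|+|\Delta_\alpha(-\tau)|)$, we obtain

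$$
|Z|\le16e^{\mathcal L},\qquad |ZG_\alpha(\tau)|\le16e^{\mathcal L}\sum_{n\ge0}[w*(v*w)^{*n}](\tau),\qquad \mathcal L=\sum_{n\ge1}\frac\beta{2n}(v*w)^{*n}(0). \tag{A2}
$$

A loop with $n$ lines is bounded by $\beta(C\epsilon)^n$, and a chain with $n$ lines has norm at most $C(C\epsilon)^n$. This proves convergence and analyticity. Since $\beta\epsilon=O(1)$, all configurations containing a loop with $n\ge2$ or a chain with $n\ge1$ together contribute $O(\epsilon)$.

In the remaining configurations, each odd arc is bounded by the two ends of one line or by the two external operators. All even arcs therefore carry the same Fock state. If $q$ never vanishes, the total weight is $O(e^{-\beta/3})$, which is negligible also in our norm.

Otherwise this Fock state is one of the $\boldsymbol\sigma$, and the weight factorizes over nonoverlapping odd arcs. An arc of length $\ell$ has weight $u(\ell)$, where

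$$
|u(\ell)|\le v(\ell)e^{-\ell/3},\qquad \int_0^\beta u\,d\ell=-\mathrm{Tr}\,\Delta g^{\boldsymbol\sigma}.
$$

If overlaps are permitted, these arcs sum to $z_{\boldsymbol\sigma}$. The error is at most $C\beta\iint(\ell+\ell')|u(\ell)u(\ell')|\,d\ell\,d\ell'=O(\epsilon)$. The external arc supplies the factor $g^{\boldsymbol\sigma}$. If its length is $\ell$, the corresponding error is at most $C\epsilon(1+\ell)e^{-\ell/3}$, which has norm $O(\epsilon)$. This proves Eq. (A1).

Two extensions are needed. First, we may add to the atomic Hamiltonian any term of norm $O(\epsilon)$ that is diagonal in the occupation numbers. It changes the bounds (A2) by a constant factor, multiplies $z_{\boldsymbol\sigma}$ by its Boltzmann weight, and changes $\int u\,d\ell$ only by $O(\epsilon^2)$.

Second, changing $\theta$ is equivalent to dividing all energies by $\theta$ at fixed $\beta=1/T_0$. Because we used the decay rate $1/3$ instead of $1/2$, all estimates hold for complex $\theta$ near 1. The dependence on $\theta$ and on the added term is therefore analytic as well.

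## Appendix B: Reduction of the DMFT equations

**1. Every solution satisfies $\|\Delta_\gamma\|=O(\epsilon)$.** Causality gives $|\Delta(\tau)|\le\epsilon$. The Peierls–Bogoliubov inequality gives $Z\ge Z[0]$, which is bounded below by a positive constant.

At fixed operator times, the lines in the hybridization expansion sum to a $k\times k$ determinant. For any complex $\Delta$ with $|\Delta(\tau)|\le2\epsilon$, Hadamard's inequality bounds this determinant by $k^{k/2}(2\epsilon)^k$. There are at most $16\cdot4^{2k}$ choices of initial state and flavor sequence. Because $k$ arcs are odd, each time-ordered integral is at most $2^k\beta^k/k!$. Hence

$$
|Z|\le16\sum_k\frac{(64\beta\epsilon)^kk^{k/2}}{k!}\le C.
$$

The variation of $Z$ is $\delta Z=-\beta Z\,\mathrm{Tr}\,G\,\delta\Delta$. Cauchy's estimate for variations with $|\delta\Delta(\tau)|\le\epsilon$ then yields $\int|G|\,d\tau\le C$.

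In particular, $M_2|y|=O(\epsilon)$ at all frequencies. For $\omega>0$, causality allows us to choose $\zeta$ in the upper half-plane. On both lattices, $R$ is continuous and has no zero on the closed upper half-plane, because $\rho>0$ inside the band. Small $M_2|R|^2$ therefore forces $|\zeta|\gg\sqrt{M_2}$. The series (4) thus applies and gives $\int|\Delta|\,d\tau=O(\epsilon)$. It follows that $\mathcal L=O(1)$.

Now let $\|\cdot\|_b$ be the integral norm with weight $e^{b\,d(\tau)}$, for $0\le b\le1/4$, so that $\|w\|_b\le24$. Suppose $\|v\|_b\le1/48$ on both sublattices. Then Eq. (A2) gives $\|G\|_b\le C$, and Eq. (4) improves the assumption to $\|v\|_b\le C\epsilon$. The assumption holds at $b=0$, and the norm is continuous in $b$. The bound therefore extends to $b=1/4$.

**2. The sublattices are particle-hole conjugate.** Define $\bar f(i\omega)=-f(-i\omega)$. Then $\overline{g^{\mathbf a}}=g^{-\mathbf a}$, $Z[\bar\Delta]=Z[\Delta]$, and $G[\bar\Delta]=\overline{G[\Delta]}$. Direct integration gives

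$$
\mathrm{Tr}\,g^{\mathbf a}g^{\mathbf a'}=-2(1-\mathbf a\cdot\mathbf a').
$$

Any $D$ can be written uniquely as $D=g^{-\mathbf a}+\varphi$, where $\varphi$ is *transverse*, meaning that $\mathrm{Tr}\,\varphi(g^{\mathbf e_i}-g^0)=0$ for $i=1,2,3$. Then $z_{\boldsymbol\sigma}\propto e^{3\mathbf a\cdot\boldsymbol\sigma/\theta}$, and Eq. (A1) becomes

$$
G[\epsilon D]=g^{\mathbf M(\mathbf a)}+O(\epsilon),\qquad \mathbf M(\mathbf a)=(\nabla\psi)(3\mathbf a/\theta). \tag{B1}
$$

This holds in a fixed complex neighborhood of any bounded set of real $D(\tau)$, where $Z$ stays away from zero. By Cauchy's estimate, the remainder has Lipschitz constant $O(\epsilon)$.

Put $D=\Delta_A/\epsilon$ and $D'=\bar\Delta_B/\epsilon$. Equation (4) takes the form $D=F(D,D')$ and $D'=F(D',D)$, with $F(D,D')=g^{-\mathbf M(\mathbf a')}+O(\epsilon)$. Subtracting gives

$$
D-D'=g^{-\mathbf M(\mathbf a')}-g^{-\mathbf M(\mathbf a)}+O(\epsilon\|D-D'\|). \tag{B2}
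$$

In particular,

$$
\mathbf a-\mathbf a'+\mathbf M(\mathbf a)-\mathbf M(\mathbf a')=O(\epsilon\|D-D'\|).
$$

Convexity of $\psi$ implies $(\mathbf a-\mathbf a')\cdot[\mathbf M(\mathbf a)-\mathbf M(\mathbf a')]\ge0$, so $|\mathbf a-\mathbf a'|=O(\epsilon\|D-D'\|)$. Inserting this into Eq. (B2) gives $D=D'$ for small $\epsilon$.

Every solution thus obeys $\varphi=O(\epsilon)$ and $\mathbf a=\mathbf M(\mathbf a)+O(\epsilon)$. At $\theta=1$ and $\delta=0$, the equation $\mathbf a=\mathbf M(\mathbf a)$ has only the solution $\mathbf a=0$. Indeed, for $h=3|a_i|>0$,

$$
|M_i|\le\frac{\sinh h}{2+\cosh h}<\frac h3,
$$

as one sees by comparing the Taylor coefficients of $3\sinh h$ and $h(2+\cosh h)$. By compactness, all solutions lie in any prescribed ball $|\mathbf a|<r$ once $\epsilon$, $|\theta-1|$, and $\delta/T_0$ are small enough.

**3. The transverse variables can be eliminated.** For conjugate sublattices, Eq. (4) reads $\epsilon D=\bar GK(G\bar G)$. By contraction, it has a unique bounded solution $G=\Gamma[D]=\bar D+O(\epsilon)$. We insert this into Eq. (5) and use stationarity in $G$. The result is $\Omega=\epsilon\Psi$, where

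$$
\Psi[D]=-\frac{2\theta}3\ln Z[\epsilon D]-\frac12\mathrm{Tr}\,D\bar D+\frac{\epsilon\kappa}4\mathrm{Tr}\,(D\bar D)^2+O(\epsilon^2). \tag{B3}
$$

The gradient of $\Psi$ is

$$
G[\epsilon D]-\Gamma[D]=g^{\mathbf M(\mathbf a)}-g^{\mathbf a}-\bar\varphi+O(\epsilon), \tag{B4}
$$

and it vanishes exactly when the DMFT equations hold. Its transverse part is $-\bar\varphi+O(\epsilon)$. By contraction, this part has a unique zero $\varphi(\mathbf a)=O(\epsilon)$, analytic in all parameters.

Define $\Phi(\mathbf a)=\Psi[g^{-\mathbf a}+\varphi(\mathbf a)]$. The remaining three equations are $\nabla\Phi=0$. Between $\varphi=0$ and $\varphi(\mathbf a)$, both the displacement and the transverse gradient are $O(\epsilon)$. Hence $\Phi=\Psi[g^{-\mathbf a}]+O(\epsilon^2)$, which is Eq. (8).

By uniqueness, $\varphi(\mathbf a)$ respects all symmetries. The flavor permutations $(12)(34)$, $(13)(24)$, and $(14)(23)$ each reverse two components of $\mathbf a$, and conjugation reverses all three. Thus $\Phi$ is even in each $a_i$, and on an axis all flavors have the same $m$.

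Moreover, $2n_\alpha^A-1=\Gamma_\alpha(0^+)-\Gamma_\alpha(\beta^-)=\mathbf a\cdot\boldsymbol\Lambda_\alpha+O(\epsilon)$. The remainder is analytic and odd in $\mathbf a$, so it is $O(\epsilon|\mathbf a|)$.

**4. Every real stationary point is causal.** Let $D_*$ be such a point, with coordinate $\mathbf a_*$. The usual DMFT iteration computes $\zeta_A=1/G+\Delta$, sets $\zeta_B=\bar\zeta_A$, and returns

$$
\Delta^{\rm new}=\zeta_A-\frac\zeta{\zeta_BR(\zeta)}=\frac1{\zeta_B}\Big(M_2+\frac{M_4-M_2^2}{\zeta_A\zeta_B}+\dots\Big).
$$

It preserves causality, since $\Delta^{\rm new}$ is the cavity function of a lattice with causal local self-energies. Because $1/\zeta_A=G/(1+\Delta G)$, it has the form $D^{\rm new}=\bar G+O(\epsilon)$.

At each step, we add to the impurity the static field $-\frac\epsilon2\sum_\alpha(\mathbf a_*-\mathbf a)\cdot\boldsymbol\Lambda_\alpha(2n_\alpha-1)$. This field preserves causality and vanishes at $D_*$. By Appendix A, it replaces $\mathbf M(\mathbf a)$ by $\mathbf M(\mathbf a_*)$ in Eq. (B1).

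The modified iteration is then $D^{\rm new}=g^{-\mathbf M(\mathbf a_*)}+O(\epsilon)$, a contraction with fixed point $D_*$. Starting from $g^0$, we obtain $D_*$ as a uniform limit of causal functions. Hence $D_*$ is causal, which completes the reduction.
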